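# On social networks that support learning despite short cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational agents arrive in random order, observe the friends who came before them, and try to match an unknown state. Arieli, Sandomirskiy and Smorodinsky (2020) proved that an agent learns if he bridges $d$ distant social circles. Their error bound has order $d^{-1/2}$, and in $d$-regular networks they meet this requirement by excluding all cycles shorter than about $2ed$.

We improve the error to the optimal order $1/d$, in every equilibrium, and show that a girth independent of $d$ already gives this rate. Our main result is that distant circles are not needed at all. An agent learns whenever the degrees around him are large and comparable, and no nearby group of size comparable to the degree is almost closed to outsiders. Hence girth five suffices for regular networks of large degree, while girth four does not. Finally, among networks with $n$ agents and maximal degree $D\to\infty$, learning survives adversarial removal of agents and links exactly when there are $o(nD^3)$ four-cycles.

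## 1 Introduction

People who decide one after another may stop using their own information and copy an early mistake (Banerjee, 1992; Bikhchandani et al., 1992). When each person sees only his friends, the danger depends on the network. We ask which networks avoid it when the order of decisions is random.

Arieli et al. (2020) give a sufficient condition, the *local learning requirement*. It asks for many friends whose surroundings are disjoint up to a radius exceeding the degrees. The actions of such friends are nearly independent, so their majority is reliable. The condition rules out clustered networks, and the regular networks used to satisfy it are exponentially large in the degree.

We first sharpen their theorem. We obtain the optimal error rate and remove the restriction to state-symmetric equilibria.

We then show that independence among friends is unnecessary. A rational agent does at least as well as he would by copying a random friend, and strictly better when his friends disagree. The total improvement is bounded, so disagreement must die out early in the process. At that stage distant agents are still independent, and independent agents can agree only by being right. The only obstacle to this argument is a small, almost closed community, which has no distant members.

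Consequently hypercubes, sparse expanders, sparse random graphs and even highly clustered ring lattices support learning. We also construct herding equilibria in dense networks. The two results together characterize a strong form of robust learning.

### 1.1 Related literature

Bahar et al. (2020) introduced learning on a fixed network with random arrivals and showed that "celebrity" graphs support it. We use the model of Arieli et al. (2020). We also borrow two of their ideas: influence travels along paths of decreasing arrival times, and the number of observed friends serves as a clock.

Lu et al. (2024) and Guo et al. (2026) study a variant in which agents know the order. Lu et al. show that bounded average degree prevents learning under a random order and that dense Erdős–Rényi graphs herd. For sparser random graphs they obtain learning under a designed order. Guo et al. list celebrity graphs and the expanders of Arieli et al. as the only previously known families that learn under a random order. They build new ones by attaching auxiliary agents, and show that a network with error $\varepsilon$ tolerates $o(1/\varepsilon)$ modifications.

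Comparison with imitation is the improvement principle of Banerjee and Fudenberg (2004), Smith and Sørensen (2020) and Acemoglu et al. (2011). The idea that agreement and local dependence together force learning comes from Mossel et al. (2014), whose agents act repeatedly. Our contribution is to make these ideas work for agents who act once, have bounded signals and do not know when they arrive.

### 1.2 Structure of the paper

Section 2 presents the model and Section 3 the two local theorems. Section 4 applies them to symmetric and random networks, and Section 5 to robustness. Section 6 discusses what remains open. The appendices contain the complete proofs of the theorems.

## 2 The model

A network is a finite undirected graph $G=(V,E)$, and $F_v$ is the set of friends of agent $v$. Arrival times $t_v$ are independent and uniform on $[0,1]$. The state $\theta$ is uniform on $\{0,1\}$. Given $\theta$, the signals $s_v\in\{0,1\}$ are independent, and each equals $\theta$ with probability $p\in(\frac12,1)$. Put $q=1-p$ and $b=2p-1$.

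On arrival, $v$ sees his signal and the identities and actions of the friends who preceded him. Let $k_v$ be their number. He sees no arrival times. He chooses $a_v\in\{0,1\}$ and earns one if $a_v=\theta$, and zero otherwise.

### 2.1 Equilibria

We consider all Bayes–Nash equilibria $\sigma$, pure or mixed. At each information set of positive probability, an agent minimizes his probability of a mistake. That probability is therefore at most $q$. An equilibrium is *state-symmetric* if it is invariant under exchanging $0$ and $1$.

### 2.2 Learning

The *learning quality* of an agent is $l_\sigma(v)=\mathbb P(a_v=\theta)$, and $L_\sigma(G)$ is its average over $V$. A sequence of networks *supports learning* if $L_\sigma\to1$ for every $p$ and every choice of equilibria.

An agent precedes all his friends with probability $1/(\deg v+1)$, so
$$1-l_\sigma(v)\ge \frac{q}{\deg v+1}.\tag{2.1}$$

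### 2.3 Notation

Write $M_v=\mathbf 1\{a_v\ne\theta\}$. A path is *descending* if arrival times decrease along it. The *girth* is the length of a shortest cycle. A network is *symmetric* if it is vertex-transitive. A *subnetwork* is obtained by deleting agents and links. The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

## 3 Learning and the local network structure

### 3.1 The optimal bound under the local learning requirement

**Definition 3.1** (Arieli et al., 2020). Agent $v$ satisfies the *local learning requirement* with parameters $(d,r,D)$ if he has $d$ friends, each of degree at least $d$, whose $r$-neighborhoods in $G\setminus v$ are pairwise disjoint and contain only agents of degree at most $D$.

Theorem 3.1 of Arieli et al. bounds the error of such an agent by
$$\psi+\frac{18}{\sqrt{d-1}\,(b-\psi)},\qquad \psi=2d\Big(\frac{eD}{r}\Big)^r,$$
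provided that $\psi<b$ and the equilibrium is state-symmetric. For other equilibria they need $p>\frac34$.

**Theorem 3.1.** *If $v$ satisfies the local learning requirement with parameters $(d,r,D)$, then for every $p>\frac12$ and every equilibrium,*
$$1-l_\sigma(v)\le \frac{C}{b^2d}+\frac Cb\Big(\frac{eD}{r}\Big)^r .$$

By (2.1), the order $1/d$ is optimal. The proof, in Appendix B, replaces the majority rule by a threshold that depends on the agent's estimate of his arrival time.

### 3.2 A weak local learning requirement

**Definition 3.2.** Let $v_n$ be an agent in a network $G_n$, and let $d=d_n\to\infty$. The sequence satisfies the *weak local learning requirement* if the following hold in the ball of radius $5\ln d$ around $v_n$.

1. *Comparable degrees.* All degrees lie in $[d,\kappa d]$, for a constant $\kappa$.
2. *No closed community.* For every $K$ there is $\varphi>0$ such that, for all large $n$, every subset $S$ of the ball with $|S|\le Kd$ has at least $\varphi\sum_{u\in S}\deg u$ links to agents outside $S$.

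**Theorem 3.2.** *Under the weak local learning requirement, $l_{\sigma_n}(v_n)\to1$ for every $p>\frac12$ and all equilibria $\sigma_n$.*

Nothing is assumed about cycles, or about the network outside the ball.

*Sketch of the proof.* Average the probability of a mistake along a random walk that starts at $v_n$ and runs backward in time. Up to a small error, this average decreases with time, and it decreases strictly where friends disagree. So for large $\tau$ there is little disagreement in any bounded range of time scales after $\tau/d$. An agent's opinion at the end of such a range is then close to a random-walk average of opinions at time $\tau/d$.

Without closed communities, that average is spread over many nearly independent opinions. It is therefore almost a function of $\theta$, which forces the agent's opinion to be correct. Monotonicity carries the conclusion to all later times. Appendix C gives the full proof.

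## 4 Implications: Symmetric networks that support learning

For $D$-regular networks, the argument of Arieli et al. needs girth above $2eD$. The optimal rate holds under much less.

**Theorem 4.1.** *In a $D$-regular network of girth at least $C/b^2$, every agent in every equilibrium satisfies*
$$\frac{q}{D+1}\le 1-l_\sigma(v)\le\frac{C}{b^2D}.$$

The proof is in Appendix B. When $D-1$ is a prime congruent to $1$ modulo $4$, the symmetric graphs of Lubotzky et al. (1988) reach girth $g$ with $D^{O(g)}$ agents. For fixed $p$, error $\delta$ thus requires only polynomially many agents in $1/\delta$, rather than exponentially many.

If no rate is required, Theorem 3.2 goes much further.

**Corollary 4.1.** *Consider $d$-regular networks with $d\to\infty$. The learning quality of every agent tends to one, in every equilibrium, in each of the following cases.*

*(a) For some fixed $k$, the networks contain no complete bipartite graph $K_{k,k}$. This includes hypercubes and all networks of girth at least five.*

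*(b) We have $d=o(|V|)$, and the second largest adjacency eigenvalue is at most $(1-\varepsilon)d$ for a fixed $\varepsilon>0$.*

*(c) We have $d=o(|V|)$, and the agents sit on a circle, each linked to the $d/2$ nearest agents on either side.*

*Proof.* Let $|S|\le Kd$. In (a), the theorem of Kővári et al. (1954) says that $S$ spans $O(|S|^{2-1/k})=o(d|S|)$ links. In (b), at least $\varepsilon d|S|(1-|S|/|V|)$ links leave $S$.

In (c), cut the circle into arcs of between $d/8$ and $d/4$ agents. Agents in the same arc or in adjacent arcs are friends. If $S$ fills at most half of each arc, each member has at least $d/16$ friends outside $S$. Otherwise some arc that is more than half filled adjoins one that is not. These two arcs supply $(d/16)^2\ge d|S|/(256K)$ outgoing links. ∎

Some condition on communities is necessary. Call a network with $m\ge2$ agents *$\gamma$-generic* if, for every agent $u$ and all agents $v,w\neq u$, at least $\gamma m$ friends of $u$ lie outside $\{v,w\}\cup F_v\cup F_w$.

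**Theorem 4.2.** *For every $\gamma>0$ there is $q_0>0$ such that, whenever $q<q_0$, every $\gamma$-generic network has a state-symmetric equilibrium in which all agents err simultaneously with probability at least $q^{1/\gamma}$.*

The proof is in Appendix D.

**Example 4.1** (Girth four is not enough). Take two copies of $\mathbb F_2^k\setminus\{0\}$, and link $x$ in one copy to $y$ in the other when $x\cdot y=0$. For large $k$, this network is symmetric and has girth four. If $u,v,w$ lie in one copy and $u\notin\{v,w\}$, the system $u\cdot y=0$, $v\cdot y=w\cdot y=1$ has at least $2^{k-3}$ solutions. An agent from the other copy excludes only himself from $F_u$. So the network is $\frac1{20}$-generic for large $k$, and these networks do not support learning.

**Corollary 4.2.** *Let $\rho=\rho_n\le\frac12$. The Erdős–Rényi graphs $G(n,\rho)$ support learning, in probability, if and only if $n\rho\to\infty$ and $\rho\to0$.*

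*Proof.* If $n\rho$ is bounded along a subsequence, a positive fraction of the agents are isolated. If $\rho\ge\rho_0>0$ along a subsequence, Chernoff's bound makes the graph $(\rho_0/8)$-generic with high probability.

Otherwise put $d=n\rho/2$. The ball of radius $5\ln d$ around a given agent contains a degree outside $[d,4d]$ with probability at most $\sum_{k\le5\ln d}(2d)^ke^{-cd}\to0$. The probability that some set of $j\le n/100$ agents spans more than $jd/4$ links is at most
$$\sum_{j\le n/100}(en/j)^j(4ej/n)^{jd/4}\to0 .$$
So Theorem 3.2 applies, uniformly, to all but $o(n)$ agents. ∎

## 5 Implications: Robust learning

Arieli et al. let an adversary remove agents. We also let him remove links, and ask that the agents who remain well connected still learn.

**Definition 5.1.** Let $G_n=(V_n,E_n)$ have maximal degree at most $D_n\to\infty$. The sequence supports *strongly robust learning* if the following holds for every $p$, every $\alpha>0$, all subnetworks $G_n'\subset G_n$ and all equilibria of $G'_n$. The expected number of agents who have at least $\alpha D_n$ friends in $G_n'$ and nevertheless err is $o(|V_n|)$.

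**Theorem 5.1.** *The sequence supports strongly robust learning if and only if $G_n$ has $o(|V_n|D_n^3)$ cycles of length four.*

The proof is in Appendix E. The theorem removes the girth assumption behind the robust networks of Arieli et al.

**Corollary 5.1.** *Consider $D$-regular networks with $D\to\infty$ and $D=o(|V|)$, whose second largest adjacency eigenvalue in absolute value is $\lambda=o(D)$. For every $\alpha>0$, any induced subnetworks on at least $\alpha|V|$ agents support learning.*

*Proof.* The adjacency matrix satisfies $\operatorname{tr}A^4\le D^4+\lambda^2|V|D=o(|V|D^3)$, so Theorem 5.1 applies. For any $V'\subset V$,
$$\sum_v\big(|F_v\cap V'|-D|V'|/|V|\big)^2\le\lambda^2|V|.$$
Hence, if $|V'|\ge\alpha|V|$, only $o(|V|)$ agents have fewer than $\alpha D/2$ friends in $V'$. ∎

## 6 Discussion

**Network design.** Arieli et al. suggest improving learning by eliminating short cycles. Corollary 4.1(c) shows that learning can occur even when most pairs of an agent's friends know each other. When degrees are large and comparable, it is enough to keep small groups open to outsiders.

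**What remains open.** Theorem 3.2 gives no rate, and we do not know whether girth five already gives error $O(1/D)$. It also needs comparable degrees, so it does not contain Theorem 3.1.

Theorem 5.1 is an exact characterization, but we have none for learning without an adversary. A natural guess is that connected symmetric networks support learning exactly when $D\to\infty$ and $D=o(|V|)$. Two cases are missing: almost closed communities joined by few links, and dense networks that are not generic. Theorem 4.2 also gives only one herding equilibrium, and only for accurate signals.

## Appendix A. Clocks and explorations

Put $\beta(x,m)=\sqrt{x/m}+2/m$.

**Lemma A.1.** *Let $\deg v=m\ge1$ and $x\in[0,1]$. The probability that exactly one of the events $\{t_v\le x\}$ and $\{k_v\le xm\}$ occurs is at most $\beta(x,m)$.*

*Proof.* We may assume $x<1$. The second event says that $t_v$ precedes the $j$-th arrival time $T$ among $v$'s friends, where $j=\lfloor xm\rfloor+1$. So the probability is $\mathbb E|T-x|$. The mean of $T$ is within $1/(m+1)$ of $x$, and its variance is at most $j/(m+1)^2$. ∎

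Since $\mathbb E[M_v\mid k_v]\le q$, the lemma gives
$$\mathbb P(M_v=1,\ t_v\le x)\le qx+\beta(x,m).\tag{A.1}$$
More generally, let $|\Xi|\le2$ and $\mathbb E[\Xi\mid k_v]\le0$, and let $w\ge0$ be left-continuous and of bounded variation. Then $\mathbb E[w(k_v/m)\Xi]\le0$, and so
$$\mathbb E[w(t_v)\Xi]\le2\,\mathbb E|w(t_v)-w(k_v/m)|\le 2\int\beta(x,m)\,|dw|(x).\tag{A.2}$$

Fix $v$, and mark by $\circ$ the outcomes of the equilibrium strategies when $v$ never arrives. They are independent of $t_v$, and they coincide with the true outcomes before time $t_v$.

**Lemma A.2.** *If $u\in F_v$ has degree $m+1\ge2$, then $\mathbb P(M_u^\circ=1,\ t_u<t)\le qt+3\beta(t,m)$.*

*Proof.* Agent $u$ knows when he observes $j$ friends and $v$ is not among them. Hence
$$\mathbb E[(M^\circ_u-q)(1-t_u)\mathbf 1\{k^\circ_u=j\}]\le0.$$
The event $k_u^\circ=j$ has probability $1/(m+1)$. Given it, $1-t_u$ has the Beta$(m+1-j,\,j+1)$ law. Divide the inequality by the mean of this law, and use its ratio of standard deviation to mean:
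$$\mathbb E[(M^\circ_u-q)\mathbf 1\{k^\circ_u=j\}]\le\frac1{m+1}\sqrt{\frac{j+1}{(m+1-j)(m+3)}} .$$
The sum over $j\le tm$ is at most $2\sqrt{tm+1}/(m+1)\le2\beta(t,m)$. Now apply Lemma A.1 in $G\setminus v$. ∎

The *data* of an agent are his arrival time, his signal and the private randomness of his strategy. Fix $\theta$ and a time $s$, and call $x$ *early* if $t_x<s$. An *exploration* queries agents adaptively. It learns the data of each early agent it queries, and learns of the others only that they are not early. It outputs a function of the answers.

**Lemma A.3.** *Suppose that exploration $i$ queries agent $x$ with probability $\pi_i(x)$. Given $\theta$, the joint law of the outputs is within total variation distance*
$$2s\sum_{i<j}\sum_x\pi_i(x)\pi_j(x)$$
*of the product of their laws.*

*Proof.* Run each exploration on its own independent copy of the data. Merge the copies by giving each agent his data from the first copy in which he is queried, or from the last copy if there is none.

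Replacing the unqueried data of one exploration by independent data preserves the product law. By backward induction, the merged data have the true law. Every exploration gets the same answers from the merged data as from its own copy, unless some agent is queried in two copies and is early in one of them. Whether $x$ is queried in a copy is independent of his data in that copy. A union bound finishes the proof. ∎

## Appendix B. Proofs of Theorems 3.1 and 4.1

### B.1 A threshold test

Let $u_1,\dots,u_d$ be friends of $v$ of degree at least $d\ge2$. Define
$$Z_i(t)=\mathbf 1\{t_{u_i}<t\}\,a^\circ_{u_i},\qquad S(t)=\sum_iZ_i(t),\qquad N(t)=\sum_i\mathbf 1\{t_{u_i}<t\}.$$
The functions $m_y(t)=\mathbb E[S(t)\mid\theta=y]$ are $d$-Lipschitz. By Lemma A.2, for a suitable $C_0$ and all $t\ge C_0/(b^2d)$,
$$m_1(t)-m_0(t)=\sum_i\big(t-2\,\mathbb P(M^\circ_{u_i}=1,\ t_{u_i}<t)\big)\ge d\big(bt-6\beta(t,d-1)\big)\ge \frac{btd}2 .$$

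Agent $v$ observes $S=S(t_v)$ and $N=N(t_v)$. The *test* chooses $1$ if and only if $S\ge\frac12\big(m_0(N/d)+m_1(N/d)\big)$. Given $t_v=t\ge C_0/(b^2d)$, the test is correct whenever
$$|S(t)-m_\theta(t)|<btd/8\quad\text{and}\quad|N(t)-td|<btd/8.\tag{B.1}$$
By Chernoff's bound, a sum of independent indicators with mean at most $td$ deviates from its mean by $btd/16$ or more with probability at most $2e^{-cb^2td}$. This applies in particular to $N(t)$.

### B.2 Proof of Theorem 3.1

Put $\chi=(eD/r)^r$. We may assume $d\ge2$ and $\chi\le b/32$, since otherwise the bound is trivial.

Replace $Z_i(t)$ by zero if a descending path with $r$ steps starts at $u_i$ in $G\setminus v$. Call the new sum $\tilde S$. Its terms depend on the data in disjoint neighborhoods, so they are independent given $\theta$. Moreover,
$$\mathbb E\big[|S(t)-\tilde S|\,\big|\,\theta\big]\le d\,\frac{D^rt^{r+1}}{(r+1)!}\le td\chi .$$
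So the two conditional means differ by at most $btd/32$. By Markov's inequality, $|S(t)-\tilde S|<btd/32$ except with probability $32\chi/b$.

Hence (B.1) fails with probability at most $4e^{-cb^2td}+32\chi/b$. Integrate over $t\ge C_0/(b^2d)$, and bound the error at earlier times by one. In equilibrium $v$ does at least as well as the test. ∎

### B.3 Proof of Theorem 4.1

The lower bound is (2.1). For the upper bound we may assume that $D$ is large. Put $k_0=C_1b^{-2}\ln D$, where $C_1$ is a large absolute constant. Put $\ell=\lfloor(g-1)/2\rfloor$, where $g$ is the girth.

*Step 1: the test at early times.* Use the test with all $D$ friends. Let $A$ be the adjacency matrix of $G\setminus v$. The variable $Z_i(t)$ is the output of an exploration that follows descending paths from $u_i$, and $\pi_i(x)\le e^{tA}(u_i,x)$.

A walk in $G\setminus v$ from $u_i$ to another friend of $v$ must reach distance $\ell$ from $v$. It must then take $\ell-1$ steps toward $v$ inside the ball of radius $\ell$, and each such step is uniquely determined. For given $i$, there are thus at most $2^jD^{j-\ell+1}$ such walks of length $j$.

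By Lemma A.3, the $Z_i(t)$ are conditionally independent up to a total variation error of
$$t\sum_{i\ne j}e^{2tA}(u_i,u_j)\le D^{2-\ell}e^{4tD}.$$
If $\ell\ge84C_1/b^2+52$, this is at most $D^{-50}$ for $tD\le21k_0$. Therefore, given $t_v=t$ with $C_0/b^2\le tD\le21k_0$, the test errs with probability at most $4e^{-cb^2tD}+D^{-50}$.

Let $\mathcal G$ be the following event: for every $x\in F_v\cup\{v\}$ and every $t\in[k_0/(2D),1]$, the number of friends of $x$ who arrive before $t$ is within $1\%$ of $tD$. Chernoff's bound on a geometric grid of times gives $\mathbb P(\mathcal G)\ge1-D^{-50}$. On $\mathcal G$, the inequality $k_v\ge k_0$ implies $t_vD\ge k_0/2$, and $k_v\le20k_0$ implies $t_vD\le21k_0$.

Define $\varepsilon(y)=\max_v\mathbb P(M_v=1,\ k_0\le k_v\le y)$. Comparing $v$'s action with the test, on events determined by $k_v$, gives
$$\mathbb P(M_v=1,\ k_v<k_0)\le \frac{C}{b^2D},\qquad\varepsilon(20k_0)\le3D^{-50}.$$

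*Step 2: majority at later times.* On the event $\{20k_0<k_v\le y\}$, compare $v$'s action with the majority of the friends he observes. If $\mathcal G$ also holds, at least $0.74\,t_vD$ friends $u$ have $t_u\in[0.1t_v,\,0.85t_v]$, and each of them has $k_0\le k_u\le0.9y$. Since $k_v\le1.01\,t_vD$, the majority rule can err only if at least $t_vD/5$ of these friends err. Its contribution on $\mathcal G$ is thus at most
$$\frac5D\sum_{u\in F_v}\mathbb E\Big[\frac{\mathbf 1\{0.1t_v\le t_u\le0.85t_v\}}{t_v}\;\mathbf 1\{M_u=1,\ k_0\le k_u\le0.9y\}\Big].$$
Condition on the history through $u$'s decision, with $t_u\le0.85$ and $v$ still absent. Then $t_v$ has density at most $1/0.15$, so the fraction has conditional mean at most $\ln(8.5)/0.15<15$. Hence
$$\varepsilon(y)\le4D^{-50}+75\,\varepsilon(0.9y).$$
Since $\ln75/\ln(10/9)<41$, iteration gives $\varepsilon(D)\le CD^{-9}$. Together with Step 1, this proves the theorem. ∎

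## Appendix C. Proof of Theorem 3.2

In this appendix, constants may depend on $p$ and $\kappa$, and isolated agents are ignored. Let $P$ be the transition matrix of simple random walk, and let $H_r=e^{r(P-I)}$.

### C.1 A general criterion

For an agent $v$ and a time $t$, consider the friends of $v$ who arrive before $t$, together with their actions. We define the following quantities, whether or not $v$ has already arrived.

- The *opinion* $z_v(t)$ is the state that $v$ would find more likely from this observation alone, without his signal. Ties and impossible observations are resolved in a fixed arbitrary way.
- $W_v(t)=\mathbf 1\{z_v(t)\ne\theta\}$, and $Y_v(t)=\frac1t\int_0^tW_v(x)\,dx$.
- $X_v(t)$ is the fraction of these friends who err, and $\Delta_v(t)$ is the fraction whose action differs from $z_v(t)$. Both equal one if there are no such friends.
- $N_v(t)$ is the number of these friends divided by $t\deg v$.

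Put $\delta_v(t)=\mathbb E[\Delta_v(t)\mid t_v=t]$ and $\hat Y(t)=Y(t)-\mathbb E[Y(t)\mid\theta]$. For events before time $t$, conditioning on $t_v=t$ is the same as conditioning on $t_v>t$. We have
$$|X_v-W_v|\le\Delta_v,\qquad\mathbb E|N_v(t)-1|\le(t\deg v)^{-1/2},\qquad\mathbb E\Delta_v(t)\le\delta_v(t)+t.\tag{C.1}$$
For a probability vector $\nu$ and a random vector $Z$, write $\|Z\|_\nu=\sum_v\nu(v)\,\mathbb E|Z_v|$.

**Proposition C.1.** *For each $n$, take a network, an equilibrium and a probability vector $\mu$ on the agents. Let $d=d_n\to\infty$ and $\nu=\mu H_{\ln d}$. Suppose that:*

*(I) $\langle\mu H_r,1/\deg\rangle\le\kappa/d$ for all $r\le1+\ln d$;*

*(II) for every $\tau\ge1$, the quantity $B(\tau,L)=\limsup_n\|PH_L\hat Y(\tau/d)\|_\nu$ tends to zero as $L\to\infty$.*

*Then $\sum_v\mu(v)(1-l_\sigma(v))\to0$.*

The proof uses three lemmas.

**Lemma C.1** (Gain from disagreement). *The variable $\Xi_v=M_v-X_v(t_v)+\frac b2\Delta_v(t_v)$ satisfies $\mathbb E[\Xi_v\mid k_v]\le0$.*

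*Proof.* Condition on what $v$ observes of his friends. If he observes nobody, the claim reads $q-1+b/2\le0$. Otherwise let $y\ge\frac12$ be the conditional probability that $z_v$ is correct. The conditional means of $X_v$ and $M_v$ are $1-y+(2y-1)\Delta_v$ and $\min(1-y,q)$. Their difference is
$$(2y-1)\Delta_v+(p-y)_+\ge\big(2y-1+(p-y)_+\big)\Delta_v\ge\tfrac b2\Delta_v .\qquad∎$$

Fix $\eta\in(0,\frac12)$ and put $\Lambda(t)=\ln\frac t{1-t}$. For $t\le1-\eta$, define
$$h_v(t)=\frac{1-t}{t}\,\mathbb P(M_v=1,\ t_v<t),\qquad\mu_t=\mu H_{\Lambda(1-\eta)-\Lambda(t)},\qquad\Gamma(t)=\langle\mu_t,h(t)\rangle\in[0,1].$$

**Lemma C.2** (Monotonicity). *Under (I), for $\frac1{\eta d}\le s\le t\le1-\eta$,*
$$\Gamma(t)+\frac b2\int_s^t\langle\mu_x,\delta(x)\rangle\,\frac{1-x}{x}\,dx\le\Gamma(s)+\frac C{\sqrt{sd}} .$$

*Proof.* Let $e_v(x)=\mathbb E[M_v\mid t_v=x]$. Differentiation gives $dh/d\Lambda=(1-x)^2e-h$ and $d\mu_x/d\Lambda=\mu_x-\mu_xP$. Therefore
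$$d\Gamma/d\Lambda=\langle\mu_x,\ (1-x)^2e(x)-Ph(x)\rangle .$$
We have $(Ph(x))_v=(1-x)\,\mathbb E[N_v(x)X_v(x)]$. Also,
$$(1-x)\,\mathbb E[X_v(x)\mid t_v=x]\le\mathbb EX_v(x)\le\mathbb E[N_v(x)X_v(x)]+(x\deg v)^{-1/2}.$$
Consequently
$$(1-x)^2e_v-(Ph)_v\le(1-x)^2\Big(\mathbb E[\Xi_v\mid t_v=x]-\frac b2\delta_v(x)\Big)+\frac{1-x}{\sqrt{x\deg v}} .$$
Integrate this against $\mu_x(v)\,d\Lambda$, where $d\Lambda=dx/(x(1-x))$.

Here $\Lambda(1-\eta)-\Lambda(x)\le\ln d$, and $P\le eH_1$ entrywise. So by (I), the mean of $1/\deg$ is at most $C/d$ under both $\mu_x$ and $\mu_xP$. By Jensen's inequality, the last term contributes at most $C/\sqrt{sd}$, and the mean of $\beta(x,\deg)$ under either measure is at most $C\sqrt{x/d}$.

The terms with $\Xi_v$ contribute $\sum_v\mathbb E[w_v(t_v)\Xi_v]$, where $w_v(x)=\mu_x(v)\frac{1-x}x\mathbf 1\{s<x\le t\}$. The two jumps of $w_v$ are at most $\mu_s(v)/s$ and $\mu_t(v)/t$. Between them, $w_v'(x)=-(\mu_xP)(v)/x^2$. By Lemma C.1 and (A.2), this contribution is at most
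$$C\Big(\frac1{\sqrt{sd}}+\frac1{\sqrt{td}}+\int_s^t\sqrt{\frac xd}\,\frac{dx}{x^2}\Big)\le\frac C{\sqrt{sd}} .\qquad∎$$

**Lemma C.3** (Agreement). *The vector $R(t)=W(t)-PY(t)$ satisfies*
$$\mathbb E|R_v(t)|\le C\big(\delta_v(t)+t+(t\deg v)^{-1/2}\big).$$

*Proof.* Let $m=\deg v$, let $U$ be the set of friends of $v$ who arrive before $t$, and let $\Phi=\frac1{tm}\sum_{u\in U}W_u(t_u)$.

Consider the filtration generated by $\theta$ and the history. In it, $W_u$ is predictable, and an absent agent arrives at rate $1/(1-x)$. Hence
$$tm\,\Phi-\sum_{u\in F_v}\int_0^t\frac{\mathbf 1\{t_u\ge x\}}{1-x}\,W_u(x)\,dx$$
is a martingale with second moment at most $tm$. Since $\mathbb E\big|\frac{\mathbf 1\{t_u\ge x\}}{1-x}-1\big|=2x$, we obtain
$$\mathbb E|\Phi-(PY(t))_v|\le(tm)^{-1/2}+t .$$

Write $z_u=z_u(t_u)$. For $y\in\{0,1\}$, let
$$S_y=\sum_{u\in U:\ z_u=y}\big(\mathbf 1\{s_u=y\}-\mathbb P(s_u=y\mid\theta)\big).$$
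Given $\theta$, a signal is independent of all arrival times and of earlier agents' data. The summands are thus orthogonal, and $\mathbb ES_y^2\le tm$.

An agent with $s_u=z_u$ strictly prefers the action $z_u$. Taking $y=1-z_v(t)$ gives
$$q\,\big|\{u\in U:z_u\ne z_v(t)\}\big|\le\big|\{u\in U:a_u\ne z_v(t)\}\big|+|S_0|+|S_1| .$$
It follows that
$$q\,|\Phi-N_vW_v|\le N_v\Delta_v+\frac{|S_0|+|S_1|}{tm}.$$
The lemma now follows from (C.1). ∎

*Proof of Proposition C.1.* Pass to a subsequence along which the average error tends to its upper limit, and $\Gamma(\tau/d)$ tends to a limit $\Gamma^*(\tau)$ for every integer $\tau\ge1/\eta$. By Lemma C.2, $\Gamma^*(\tau')\le\Gamma^*(\tau)+C/\sqrt\tau$ whenever $\tau'\ge\tau$. So $\Gamma^*$ converges, and
$$\varepsilon_\tau=\tau^{-1/2}+\sup_{\tau'\ge\tau}|\Gamma^*(\tau')-\Gamma^*(\tau)|\to0 .$$
Fix $\tau$ and $L$, and put $s=\tau/d$. Below, $o(1)$ refers to $n\to\infty$, and $C$ does not depend on $\eta,\tau,L$.

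*Step 1: near invariance.* If $\Pi$ is Poisson with mean $r$, then
$$\|\mu H_rP-\mu H_r\|_1\le\mathbb E|\Pi/r-1|\le r^{-1/2}.$$
Hence $\nu P$, the vectors $\nu H_r$ for bounded $r$, and the vectors $\mu_x$ for $x\in[s,e^{L+1}s]$ are all within $o(1)$ of $\nu$ in $\ell^1$. In particular, $\|PH_rZ\|_\nu$ and $\|H_rZ\|_\nu$ are at most $\|Z\|_\nu+o(1)$ for bounded $Z$ and $r$.

*Step 2: opinions are almost functions of the state.* Lemma C.2 gives
$$\int_s^{e^{L+1}s}\langle\nu,\delta(x)\rangle\frac{dx}x\le C\varepsilon_\tau+o(1).$$
Choose $t\in[e^Ls,e^{L+1}s]$ with $\langle\nu,\delta(t)\rangle\le C\varepsilon_\tau+o(1)$. By Lemma C.3 and (I), both $\|R(t)\|_\nu$ and $\int_s^t\|R(x)\|_\nu\,dx/x$ are at most $C\varepsilon_\tau+o(1)$.

Since $xY'=W-Y=(P-I)Y+R$, we have pathwise
$$W(t)=R(t)+PH_{\ln(t/s)}Y(s)+\int_s^tPH_{\ln(t/x)}R(x)\,\frac{dx}x .$$
The vector $Z=PH_{\ln(t/s)}\mathbb E[Y(s)\mid\theta]$ is a function of $\theta$. By Step 1,
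$$\|W(t)-Z\|_\nu\le C\varepsilon_\tau+B(\tau,L)+o(1).\tag{C.2}$$

*Step 3: opinions are correct.* Fix $v$. Let $x_y=\mathbb P(W_v(t)=1\mid\theta=y)$ and $\bar x=(x_0+x_1)/2$. Since $W_v$ is binary and $Z_v$ is a function of $\theta$,
$$\mathbb E|W_v(t)-Z_v|\ge\tfrac12\sum_yx_y(1-x_y)\ge\bar x(1-2\bar x).$$
By (C.1) and (A.1), $\bar x\le q+\xi_v$, where
$$\xi_v=\delta_v(t)+t+(t\deg v)^{-1/2}+\frac1t\sum_uP(v,u)\,\beta(t,\deg u).$$
Thus
$$b\bar x=\bar x(1-2\bar x)+2\bar x(\bar x-q)\le\mathbb E|W_v(t)-Z_v|+2\xi_v .$$
Also $(Ph(t))_v\le\mathbb E[N_vX_v]\le\bar x+\xi_v$ and $\langle\nu,\xi\rangle\le C\varepsilon_\tau+o(1)$. Averaging over $\nu$, and using (C.2) and Step 1, we get
$$\Gamma(t)\le C\big(\varepsilon_\tau+B(\tau,L)\big)+o(1).$$

*Step 4: later times.* By Lemma C.2, the same bound holds for $\Gamma(1-\eta)$. Letting $n\to\infty$, then $L\to\infty$, then $\tau\to\infty$ shows that $\Gamma(1-\eta)\to0$. The average error is at most $\eta+\Gamma(1-\eta)/\eta$, and $\eta$ is arbitrary. ∎

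### C.2 Verifying the criterion

**Lemma C.4.** *Let $\lambda\ge0$ be a vector of total mass at most one, and let $j\ge1$. Suppose that all agents within distance $j$ of its support have degree at most $D$. Then*
$$\mathbb E|\langle\lambda,\hat Y(s)\rangle|\le\sqrt{2s}\,De^{sD}\|\lambda\|_2+\frac{2(sD)^j}{j!}.$$

*Proof.* Let $A$ be the adjacency matrix of the subnetwork induced by these agents, so that $\|A\|_2\le D$. For $u$ in the support, explore as follows. Query the friends of the endpoint of every walk $u,x_1,\dots,x_k$ with $0\le k<j$ and $s>t_{x_1}>\dots>t_{x_k}$.

If such a walk with $k=j$ is found, output zero. This happens with probability at most $(sD)^j/j!$. Otherwise the answers and $\theta$ determine $Y_u(s)$, which we output.

The query probabilities satisfy $\pi_u(x)\le(Ae^{sA})(u,x)$. By Lemma A.3, the conditional covariance of the outputs for $u$ and $u'$ is at most $2s\sum_x\pi_u(x)\pi_{u'}(x)$, including when $u=u'$. So the $\lambda$-weighted sum of the outputs has conditional variance at most $2s\|\lambda Ae^{sA}\|_2^2$. ∎

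*Proof of Theorem 3.2.* Let $\mu$ be the point mass at $v_n$. By time $1+\ln d$, the walk makes $3\ln d$ or more steps with probability at most
$$\exp\big((e-1)(1+\ln d)-3\ln d\big)=O(1/d).$$
This gives (I), with a larger constant. It also shows that $\nu$ puts mass $1-o(1)$ within distance $3\ln d$ of $v_n$.

Fix $u$ within that distance, and let $U$ be the ball of radius $4\ln d$ around $v_n$. Let $\lambda_r$ be the law of a walk from $u$ that takes one step and then runs for time $r$, killed on leaving $U$. For fixed $L$, the vector $\lambda_L$ differs from row $u$ of $PH_L$ by $o(1)$ in $\ell^1$, uniformly in $u$. We bound $\|\lambda_L\|_2$ by the spectral-profile argument of Goel et al. (2006).

Fix $K$, and take $\varphi$ from Definition 3.2. For $f\ge0$ vanishing outside $U$, put
$$\|f\|^2=\sum_x\deg(x)f(x)^2,\qquad\mathcal E(f)=\sum_{xy\in E}(f(x)-f(y))^2 .$$
If $f$ is supported on at most $Kd$ agents, apply condition 2 to its level sets and then use Cauchy–Schwarz:
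$$\varphi\|f\|^2\le\sum_{xy\in E}|f(x)^2-f(y)^2|\le\sqrt{2\mathcal E(f)}\,\|f\| .$$

Now take $f_r=\lambda_r/\deg$ and $a=1/(Kd^2)$. The function $(f_r-a)_+$ is supported on at most $Kd$ agents, and its squared norm is at least $\|f_r\|^2-2a$. Hence
$$\frac{\partial}{\partial r}\|f_r\|^2=-2\mathcal E(f_r)\le-2\mathcal E\big((f_r-a)_+\big)\le-\varphi^2\big(\|f_r\|^2-2a\big).$$
Since $\|f_0\|^2\le d^{-2}$, we obtain
$$\|\lambda_L\|_2^2\le\kappa d\,\|f_L\|^2\le\frac\kappa d\Big(\frac2K+e^{-\varphi^2L}\Big).$$
Lemma C.4, with $j=\lfloor\ln d\rfloor$, $D=\kappa d$ and $s=\tau/d$, gives
$$B(\tau,L)\le\sqrt{2\tau}\,\kappa^{3/2}e^{\kappa\tau}\Big(\frac2K+e^{-\varphi^2L}\Big)^{1/2}.$$
Letting $L\to\infty$ and then $K\to\infty$ proves (II). Proposition C.1 completes the proof. ∎

## Appendix D. Proof of Theorem 4.2

Restrict each agent to state-symmetric strategies that copy any nonempty unanimous observation. These strategy sets are compact and convex, and each payoff is linear in the agent's own strategy. So the restricted game has an equilibrium. By symmetry of the posteriors, it is optimal at every information set where play is not forced.

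In particular, the *sources*, meaning the agents who observe nobody, follow their signals. If all sources have wrong signals, everybody errs. Every degree is at least $\gamma m$, so the expected number of sources is at most $1/\gamma$. By Jensen's inequality, everybody errs with probability at least $q^{1/\gamma}$.

It remains to show that copying is optimal. Fix $v$ and a nonempty set $F\subset F_v$. Let $\mathbb P_F$ denote probability given that $v$ observes exactly $F$. This condition concerns only the order within $V_v=F_v\cup\{v\}$. By symmetry, we need
$$q\,\mathbb P_F(\text{all of }F\text{ are correct})\ge p\,\mathbb P_F(\text{all of }F\text{ err}).\tag{D.1}$$

*Step 1: there are few sources.* Every agent other than $v$ has at least $\gamma m$ friends outside $V_v$. So under $\mathbb P_F$, an agent outside $V_v$ is a source with probability at most $1/(\gamma m)$.

Let $c_i$ be the probability that the $i$-th arrival in $V_v$ precedes $\lceil\gamma m\rceil$ given agents outside $V_v$. Then $\sum_ic_i\le1/\gamma$. A member of $F$ has a uniform rank in $\{1,\dots,|F|\}$, so the expected number of sources in $F$ is at most $\sum_ic_i$.

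On average, then, at most $2/\gamma$ sources precede $v$. If they all have correct signals, nobody before $v$ errs. Hence
$$\mathbb P_F(\text{all of }F\text{ are correct})\ge1-2q/\gamma.\tag{D.2}$$

*Step 2: mixed observations rarely cause mistakes.* Call an agent *misled* if he observes both actions and errs. By (D.2), applied to an agent $x$, he observes both actions with probability at most $2q/\gamma$, whichever set he observes. He then errs with probability at most $q$. Since $k_x$ is uniform on $\{0,\dots,\deg x\}$,
$$\mathbb P(x\text{ is misled},\ k_x\le j)\le\frac{2q^2(j+1)}{\gamma^2m}.\tag{D.3}$$
Take $j=\lceil(2/\gamma)\ln(1/q)\rceil$.

Condition on the identity $u\in F$ of the first arrival in $V_v$. Given this, the history through $u$'s decision does not depend on the rest of the order in $V_v$, so we may drop the conditioning on $F$. The history strictly before $u$ does not depend on who is first in $V_v$ either.

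More than $j$ agents precede $u$ with probability at most $(1-\gamma)^j\le q^2$. Otherwise $u$ and all his predecessors observe at most $j$ friends. Sum (D.3) over the agents outside $V_v$. Apply it also to $u$, losing a factor $|V_v|\le m$ for the conditioning. This shows that $u$ or some earlier agent is misled with probability at most
$$q^2+4q^2(j+1)/\gamma^2 .$$

*Step 3: the first friend is better than a signal.* Suppose that nobody up to $u$ is misled. Then an agent up to $u$ who errs is either a source with a wrong signal or observes only agents who err. So $u$ errs only if all sources reachable from him by descending paths have wrong signals.

There is always at least one such source. There are at least two if the first two arrivals in the whole network are non-adjacent friends of $u$ outside $V_v$. Genericity provides at least $(\gamma m)^2$ such ordered pairs, so this happens with probability at least $\gamma^2$. Therefore
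$$\mathbb P_F(\text{all of }F\text{ err})\le(1-\gamma^2)q+2q^2+4q^2(j+1)/\gamma^2 .$$
Together with (D.2), this gives (D.1) for all $q$ below a threshold that depends only on $\gamma$. ∎

## Appendix E. Proof of Theorem 5.1

We omit the index $n$.

*Sufficiency.* Suppose that, along a subsequence, the expected number of agents who keep $\alpha D$ friends in $G'$ and err is at least $\varepsilon|V|$. Degrees now refer to $G'$, and they sum to at least $\varepsilon\alpha|V|D$. Let $\mu$ be proportional to the degree, and let $d=D$. Then $\mu$ is stationary, $\nu=\mu$, and (I) holds with $\kappa=1/(\varepsilon\alpha)$.

Since $P$ is a contraction for $\|\cdot\|_\mu$ and $|\hat Y_v|\le1$,
$$\|PH_L\hat Y\|_\mu\le e^{-L}+\|P^2\hat Y\|_\mu .$$
Fix $\zeta>0$. Let $\lambda_u$ be row $u$ of $P^2$, keeping only the walks whose first two vertices have degree at least $\zeta D$. The $\mu$-average of the discarded mass is at most $2\kappa\zeta$.

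If $A$ is the adjacency matrix of $G'$, then $\|\lambda_u\|_2^2\le(\zeta D)^{-4}A^4(u,u)$. The trace of $A^4$ is at most $2|V|D^2$ plus eight times the number of four-cycles, so it is $o(|V|D^3)$. Since $\mu(u)\le\kappa/|V|$, it follows that
$$D\sum_u\mu(u)\|\lambda_u\|_2^2\to0 .$$
Lemma C.4, with $j\to\infty$, gives $B(\tau,L)\le e^{-L}+2\kappa\zeta$. As $\zeta$ is arbitrary, (II) holds. Proposition C.1 says that the $\mu$-average error tends to zero. But this average is at least $\varepsilon\alpha$, a contradiction.

*Necessity.* Suppose that, along a subsequence, there are at least $\varepsilon|V|D^3$ four-cycles. We extract disjoint dense pieces.

As long as half of these cycles remain, some link $uv$ lies in at least $4\varepsilon D^2$ of them. Then $F_u\cup F_v$ spans at least $2\varepsilon D^2$ links on at most $2D$ agents. It therefore contains a subnetwork of minimal degree at least $\varepsilon D$. Set this piece aside and delete its agents, which destroys at most $2D^4$ four-cycles. Repeating, we obtain at least $\varepsilon|V|/(4D)$ disjoint pieces, each with between $\varepsilon D$ and $2D$ agents.

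Within each piece, keep every link independently with probability $\frac12$. Fix $u$ and $v,w\ne u$. Each friend of $u$ other than $v,w$ remains a friend of $u$, and is a friend of neither $v$ nor $w$, with probability at least $\frac18$. These events are independent. By Chernoff's bound and a union bound over triples, for large $D$ some outcome leaves at least $\varepsilon D/10$ such friends for every triple. The piece is then $(\varepsilon/20)$-generic, with minimal degree at least $\varepsilon D/10$.

Let $G'$ be the disjoint union of these pieces. Fix $q<q_0(\varepsilon/20)$, and play the equilibrium of Theorem 4.2 in each piece. At least $\varepsilon^2|V|/4$ agents keep $\varepsilon D/10$ friends, and each of them errs with probability at least $q^{20/\varepsilon}$. So strongly robust learning fails. ∎
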